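\documentclass[journal]{IEEEtran}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\graph}{\mathcal{G}}
\newcommand{\code}{\mathcal{C}}
\newcommand{\Code}{\mathsf{C}}
\newcommand{\Err}{\mathfrak{E}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}

\title{A Short Proof That Linear Programming Corrects a Fraction of Errors in Nonbinary Expander Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A short proof is given of Skachek's theorem that linear-programming decoding of a nonbinary expander code corrects about a $\frac14\delta_A\delta_B$ fraction of adversarial errors, for constituent codes of relative distances $\delta_A$ and $\delta_B$. The proof applies the expander mixing inequality once and the Cauchy--Schwarz inequality once, and it gives a slightly larger radius. A brief further argument shows that the same decoder corrects about a $\frac12\delta_A\delta_B$ fraction of errors.
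\end{abstract}

\section{Introduction}

Expander codes~\cite{Tanner},~\cite{SS} place their symbols on the edges of an expander graph and impose a short constituent code at each vertex. On a good bipartite expander, with constituent codes of relative distances $\delta_A$ and $\delta_B$, their designed relative distance is close to $\delta_A\delta_B$. Iterative decoders correct about a quarter of this distance~\cite{Zemor}, and refined ones about a half~\cite{RS}.

Linear-programming (LP) decoding was introduced by Feldman, Wainwright and Karger~\cite{FWK}. Feldman and Stein~\cite{FS} showed that it corrects about a quarter of the designed distance of a binary expander code. Skachek~\cite{Skachek} proved this over every finite field, with an explicit dependence on the second eigenvalue. Both proofs first orient the erroneous edges so that all in-degrees are small. They then turn the orientation into a dual witness, in the sense of~\cite{FMSSW}, for the transmitted codeword.

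Simpler arguments have been sought in related settings. Viderman~\cite{Viderman} shortened the construction of the witness of~\cite{FMSSW}, which concerns vertex expanders. Closest to our subject, Kelley and Sridhara~\cite{KS} work directly with pseudocodewords, starting from the binary form of the local inequalities~(\ref{eq:local}) below. For binary codes, their Theorem~3 gives a pseudoweight bound that corresponds to the radius in~\cite{Skachek}. Bhattacharyya and Nair~\cite{BN} treat an analogous problem over the reals without duality, by peeling the error set into layers of small degree.

In this work, we prove the main theorem of~\cite{Skachek} without examining the structure of the error set: only its size is used. We run the spectral proof of the minimum-distance bound of~\cite{SS},~\cite{RS} on an arbitrary feasible point of the linear program. It shows that the deviation $x$ of this point from the transmitted codeword satisfies $\|x\|_1^2\ge D\|x\|_2^2$, where $D$ is the designed distance. A nonzero vector of this kind cannot have half of its mass on fewer than $D/4$ coordinates.

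Both steps have precedents. The ratio $\|x\|_1^2/\|x\|_2^2$ is the Gaussian-channel pseudoweight~\cite{Wiberg}, and eigenvalue bounds on it for binary parity-check matrices appear in~\cite{VK} and~\cite{KS}. The spectral distance proof is carried over to sum-of-squares relaxations in~\cite{JST}. Passing from an $\ell_1/\ell_2$ bound to recovery by Cauchy--Schwarz is standard in compressed sensing~\cite{KT}, and is used for real expander codes in~\cite{GLR}. Our contribution is that the local inequalities alone bound the ratio by the full designed distance (Lemma~\ref{lem:main}), together with the consequences for decoding.

Sections~\ref{sec:code} and~\ref{sec:lp} describe the code and the decoder. Section~\ref{sec:quarter} proves the theorem. Section~\ref{sec:half}, which is not needed for that proof, raises the constant from $\frac14$ to $\frac12$. Section~\ref{sec:discussion} compares the results with earlier ones.

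\section{Code Construction}
\label{sec:code}

The setting is that of~\cite{Skachek}. The graph $\graph=(A\cup B,E)$ is bipartite, connected and $\Delta$-regular, with $|A|=|B|=n\ge2$. Write $V=A\cup B$, and let $E(v)$ be the set of edges at $v$. Fix linear codes $\code_A$ and $\code_B$ of length $\Delta$ over a finite field $\ff$, with relative minimum distances $\delta_A$ and $\delta_B$. Put $(\code(v),\delta_v)=(\code_A,\delta_A)$ for $v\in A$, and $(\code(v),\delta_v)=(\code_B,\delta_B)$ for $v\in B$. The expander code is
\[
\Code=\{c\in\ff^{E} : (c)_{E(v)}\in\code(v)\text{ for all }v\in V\}.
\]

Let $\gamma\Delta$ be the second largest eigenvalue of the adjacency matrix of $\graph$, so that $0\le\gamma<1$. Set
\[
\delta=\sqrt{\delta_A\delta_B},\qquad
D=\frac{\delta(\delta-\gamma)}{1-\gamma}\,\Delta n .
\]
We call $D$ the \emph{designed distance}. It is the lower bound of~\cite{RS} on the minimum distance of $\Code$, a fact that we do not use.

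Let $M$ be the $A\times B$ block of the adjacency matrix. We need the standard expander mixing inequality, in the following form (cf.~\cite{RS}).

\begin{proposition}
\label{prop:mixing}
For nonnegative $a\in\mathbb{R}^A$ and $b\in\mathbb{R}^B$,
\[
a^{T}Mb\le(1-\gamma)\frac{\Delta}{n}\|a\|_1\|b\|_1+\gamma\Delta\|a\|_2\|b\|_2 .
\]
\end{proposition}

\begin{IEEEproof}
The eigenvalues of $\graph$ are the singular values of $M$ and their negatives. Thus $M$ sends the all-one vector $\one$ to $\Delta\one$, and maps $\one^\perp$ into $\one^\perp$ with norm $\gamma\Delta$. With $J$ the all-one matrix, write
\begin{equation}
M=(1-\gamma)\frac{\Delta}{n}J+L .
\label{eq:split}
\end{equation}
Then $L\one=\gamma\Delta\one$, and $L$ agrees with $M$ on $\one^\perp$. So $L$ has operator norm $\gamma\Delta$, and the claim follows from~(\ref{eq:split}).
\end{IEEEproof}

\section{Linear-Programming Decoder}
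\label{sec:lp}

Let $c\in\Code$ be the transmitted word, $y\in\ff^E$ the received word, and $\Err=\{e: y_e\ne c_e\}$ the set of errors.

A feasible point $(f,w)$ of the linear program of~\cite{Skachek} consists of a probability distribution $w_v$ on $\code(v)$ for each $v\in V$, and numbers $f_e^{(\alpha)}$ such that
\[
f_e^{(\alpha)}=\Pr_{b\sim w_v}[\,b_e=\alpha\,]
\qquad(v\in V,\ e\in E(v),\ \alpha\in\ff).
\]
The decoder maximizes $\sum_e f_e^{(y_e)}$. (The objective in~\cite{Skachek} equals twice this sum minus $|E|$, so it has the same optima.) If the optimal $f$ is integral, the output is the word $z$ with $f_e^{(z_e)}=1$ for all $e$. Otherwise decoding fails.

We measure the deviation of a feasible point from $c$ by
\[
x_e=1-f_e^{(c_e)},\qquad
p_v=\Pr_{b\sim w_v}[\,b\ne(c)_{E(v)}\,],
\]
and we put
\[
X=\sum_{e\in E}x_e,\qquad R=\sum_{\{u,v\}\in E}p_up_v .
\]
If $X=0$ at every optimum, then the decoder outputs $c$, however ties are broken.

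\begin{proposition}
Every feasible point satisfies, for all $v\in V$ and $e\in E(v)$,
\begin{equation}
0\le x_e\le p_v,\qquad
\delta_v\Delta\,p_v\le\sum_{e'\in E(v)}x_{e'} .
\label{eq:local}
\end{equation}
Every optimal point also satisfies
\begin{equation}
X\le2\sum_{e\in\Err}x_e .
\label{eq:optimal}
\end{equation}
\end{proposition}

\begin{IEEEproof}
Draw $b$ from $w_v$. Then $x_e=\Pr[b_e\ne c_e]\le p_v$. The sum in~(\ref{eq:local}) is the expected Hamming distance between $b$ and $(c)_{E(v)}$, and this distance is at least $\delta_v\Delta$ with probability $p_v$. This proves~(\ref{eq:local}).

Concentrating each $w_v$ on $(c)_{E(v)}$ gives a feasible point. Compared with that point, the objective at $(f,w)$ loses $x_e$ on each edge $e\notin\Err$, and gains $f_e^{(y_e)}\le x_e$ on each edge $e\in\Err$. At an optimum the total loss is at most the total gain, which gives~(\ref{eq:optimal}).
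\end{IEEEproof}

\section{Correcting a Quarter of the Designed Distance}
\label{sec:quarter}

Write $p_A=(p_u)_{u\in A}$ and $p_B=(p_v)_{v\in B}$, so that $R=p_A^TMp_B$.

\begin{lemma}
\label{lem:main}
Every feasible point satisfies $DR\le X^2$.
\end{lemma}

\begin{IEEEproof}
By~(\ref{eq:local}), for each $u\in A$,
\begin{equation}
\delta_A\Delta\,p_u\le\sum_{e\in E(u)}x_e\le\sum_{v:\,\{u,v\}\in E}p_v .
\label{eq:chain}
\end{equation}
Sum the first inequality over $u$. Also, multiply the two ends of~(\ref{eq:chain}) by $p_u$ and sum over $u$. Doing the same on the side $B$, we get
\begin{equation}
\begin{aligned}
\delta_A\Delta\|p_A\|_1&\le X, &\qquad \delta_A\Delta\|p_A\|_2^2&\le R,\\
\delta_B\Delta\|p_B\|_1&\le X, &\qquad \delta_B\Delta\|p_B\|_2^2&\le R.
\end{aligned}
\label{eq:norms}
\end{equation}
Proposition~\ref{prop:mixing} now gives
\[
R\le\frac{1-\gamma}{\delta^2\Delta n}\,X^2+\frac{\gamma}{\delta}\,R ,
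\]
which rearranges to $DR\le X^2$.
\end{IEEEproof}

\begin{theorem}
\label{thm:quarter}
The LP decoder corrects every pattern of fewer than $D/4$ errors.
\end{theorem}

\begin{IEEEproof}
Take any optimum. By~(\ref{eq:local}), $x_e^2\le p_up_v$ for each edge $e=\{u,v\}$. Lemma~\ref{lem:main}, inequality~(\ref{eq:optimal}) and Cauchy--Schwarz therefore give
\[
DR\le X^2\le4\Big(\sum_{e\in\Err}x_e\Big)^2\le4|\Err|\sum_{e\in\Err}x_e^2\le4|\Err|R .
\]
If $4|\Err|<D$, this forces $R=0$, and then $X=0$.
\end{IEEEproof}

The main theorem of~\cite[Sec.~VI]{Skachek} is the case of the next corollary in which $\theta_A$ and $\theta_B$ are the largest integer multiples of $4/\Delta$ strictly below $\delta_A$ and $\delta_B$.

\begin{corollary}
\label{cor:skachek}
Let $0<\theta_A<\delta_A$, $0<\theta_B<\delta_B$ and $\gamma\le\frac12\sqrt{\theta_A\theta_B}$. For every transmitted $c\in\Code$, the LP decoder corrects every pattern of at most
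\[
\frac{\theta_A\theta_B-2\gamma\sqrt{\theta_A\theta_B}}{4(1-\gamma)}\cdot\Delta n
\]
errors.
\end{corollary}

\begin{IEEEproof}
Put $\theta=\sqrt{\theta_A\theta_B}$. Then $0<\theta<\delta$ and $0\le\theta-2\gamma<\delta-\gamma$. Hence $\theta(\theta-2\gamma)<\delta(\delta-\gamma)$, and the displayed number is less than $D/4$.
\end{IEEEproof}

\section{Approaching Half of the Designed Distance}
\label{sec:half}

When $\gamma$ is small, the right-hand side of~(\ref{eq:chain}) is nearly constant in the $\ell_2$ sense. We gain a factor of about two by applying Cauchy--Schwarz only to its fluctuation.

\begin{theorem}
\label{thm:half}
The LP decoder corrects every pattern of fewer than
\[
\left(\frac{\delta_A\delta_B}{2}-\gamma\sqrt{\frac{\min\{\delta_A,\delta_B\}}{2}}\right)\Delta n
\]
errors.
\end{theorem}

\begin{IEEEproof}
By symmetry, assume $\delta_B\le\delta_A$. Since $\sqrt{\delta_B/2}\ge\delta/2$, the hypothesis gives $0\le|\Err|<\frac12\delta(\delta-\gamma)\Delta n$, and hence $|\Err|<D/2$. Take any optimum. By Lemma~\ref{lem:main}, $|\Err|R\le X^2/2$.

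Let $g=Lp_B$, with $L$ as in~(\ref{eq:split}). For an edge $e$ whose endpoint in $A$ is $u(e)$, relations~(\ref{eq:local}), (\ref{eq:chain}), (\ref{eq:split}) and~(\ref{eq:norms}) give, in this order,
\begin{equation}
x_e\le p_{u(e)}\le\frac{(Mp_B)_{u(e)}}{\delta_A\Delta}
\le\frac{X}{\delta^2\Delta n}+\frac{g_{u(e)}}{\delta_A\Delta}.
\label{eq:pointwise}
\end{equation}
Each vertex lies on $\Delta$ edges, and $\|g\|_2\le\gamma\Delta\|p_B\|_2$. By Cauchy--Schwarz and~(\ref{eq:norms}),
\[
\sum_{e\in\Err}g_{u(e)}\le\sqrt{|\Err|\Delta}\,\|g\|_2
\le\gamma\Delta\sqrt{\frac{|\Err|R}{\delta_B}}
\le\frac{\gamma\Delta X}{\sqrt{2\delta_B}} .
\]
Summing~(\ref{eq:pointwise}) over $\Err$ and using~(\ref{eq:optimal}), we obtain
\[
\frac X2\le\frac{X}{\delta^2}\left(\frac{|\Err|}{\Delta n}+\gamma\sqrt{\frac{\delta_B}{2}}\right).
\]
The expression in parentheses is less than $\delta^2/2$ by hypothesis, so $X=0$.
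\end{IEEEproof}

\section{Discussion}
\label{sec:discussion}

The proof in~\cite{Skachek} also rests on the mixing inequality. In addition, it needs the dual program, a perturbation of the costs to obtain uniqueness, a dual witness verified by cases, and an orientation lemma proved by reversing paths. Here these are replaced by the elementary inequalities~(\ref{eq:local}) and~(\ref{eq:optimal}), Lemma~\ref{lem:main}, and one line of Cauchy--Schwarz. No matching, peeling or induction takes their place. The statement improves as well: Theorem~\ref{thm:quarter} does not round $\delta_A$ and $\delta_B$, and it has $\gamma$ in place of $2\gamma$. Its radius is therefore positive whenever the designed distance is.

Lemma~\ref{lem:main} contains the distance bound of~\cite{RS}. At the feasible point given by a codeword $c'\ne c$, the number $X$ is the Hamming distance between $c$ and $c'$, and $R\ge X$. The lemma then yields $X\ge D$.

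It is asked in~\cite[Sec.~VII]{Skachek} whether linear programming can match the fraction of about $\frac12\delta_A\delta_B$ reached by iterative decoders such as that of~\cite{RS}. Theorem~\ref{thm:half} shows that the unmodified LP decoder does so as $\gamma\to0$ with $\delta_A$ and $\delta_B$ fixed, for example on Ramanujan graphs of growing degree. We know of no earlier proof of this. The constant $\frac12$ cannot be raised in general: on the complete bipartite graph, $\gamma=0$ and $\Code$ is a product code of relative distance exactly $\delta_A\delta_B$. We do not know whether the LP decoder corrects all patterns of fewer than $D/2$ errors for every $\gamma$.

\end{document}
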